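\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\operatorname{\mathsf E}}
\newcommand{\PP}{\operatorname{\mathsf P}}
\newcommand{\Var}{\operatorname{\mathsf{Var}}}
\newcommand{\are}{\operatorname{ARE}}
\newcommand{\ii}[1]{\,\mathbf I\{#1\}}
\newcommand{\s}{\mathbf s}
\newcommand{\uu}{\mathbf u}
\newcommand{\ee}{\mathbf e}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\X}{\mathbf X}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varepsilon}

\title{Asymptotic efficiency of $p$-mean tests with varying exponent and error probabilities}
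\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sample size needed by the $p$-mean test for a normal mean in $\R^d$, as $d\to\infty$, in every direction of the alternative. For fixed size $\al$ and power $\be$, the exponent $p$ may depend on $d$ in any way within $[-\infty,\infty]$. For $p\ge1$, the error probabilities $\al$ and $1-\be$ may also tend to $0$, at any rates. This extends a theorem of Pinelis, in which $p,\al,\be$ are fixed. The phase transition at $p=2$ in the efficiency relative to the likelihood ratio test turns out to have width $1/\ln d$, and a suitable $p\downarrow2$ gives efficiency at least $1+o(1)$ in all directions and tending to $\infty$ in some. For $\al=1-\be$, the worst-case efficiency $0.96$ of the $3$-mean test persists up to $\ln(1/\al)\approx1.358\sqrt d$ and no further. The proofs use Laplace transforms, Ehrhard's inequality, and a one-big-jump estimate that is uniform in $p$.
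\end{abstract}

\tableofcontents

\section{Introduction}

One of the oldest problems of multivariate statistics is to test whether the mean $\boldsymbol\theta$ of a normal distribution on $\R^d$ with identity covariance is zero. The likelihood ratio test (LRT) rejects when the Euclidean norm of the sample mean is large. If a few coordinates may carry most of the length of $\boldsymbol\theta$, it is natural to use instead the $p$-mean $(\frac1d\sum|z_j|^p)^{1/p}$ with another exponent. Let $\are_{p,2,\uu}$ be the sample size that the LRT needs to reach power $\be$ at size $\al$ in the direction $\uu$, divided by the one that the $p$-mean test needs.

Pinelis \cite{P1} let $d\to\infty$ with $p,\al,\be$ fixed. His central theorem describes, for each $p\in[-\infty,\infty]$, the alternatives at which the power tends to $\be$. He deduced that the limit of $\are_{p,2,\uu}$ ranges over $[0,a_p]$ for $p<2$ and over $[a_p,\infty]$ for $p>2$, where $a_p<1$ and $a_3\approx0.96$. For fixed $d$ and $\al\to0$, $\be\to1$, in contrast, no $p$-mean test beats the LRT \cite{P2}. The introduction of \cite{P1} asks what happens as $d\to\infty$ if $p\to2$, and if $\al\to0$ and $\be\to1$.

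We answer the first question, and the second for all $p\ge1$. Theorem~\ref{th:p} allows an arbitrary sequence of exponents in $[-\infty,\infty]$. Theorems~\ref{th:err} and \ref{th:crit} allow, for $p\ge1$, arbitrary rates of decay of the error probabilities as well. Thus, for all the $\ell_p$ norms, the sample size is found to first order while $p,\al,\be,\uu$ vary together. For $p<1$ and vanishing error probabilities we obtain only an upper bound on the efficiency (Corollary~\ref{cor:small}); the exact asymptotics there remain open.

The closest later work is that of Kock and Preinerstorfer \cite{KP1,KP2}. They characterize the alternatives against which $p$-norm tests are consistent, and construct tests consistent against all of these; see also \cite{IS}. Consistency does not determine the constant in the sample size, which is what the efficiency measures.

More is known under the null hypothesis. The stable limits of power sums with growing exponent go back to \cite{Sch,BBM,Jan}, and the fluctuations of $\|\ZZ\|_p$ for $p$ of order $\ln d$ are studied in \cite{PVZ,LT}. For fixed $p>2$, the competition between a normal deviation and one large summand in Theorem~\ref{th:crit}(III) is the one found by Nagaev \cite{Nag}; see also \cite{BKLP}. We prove the uniform versions that we need. The use of a tangent line together with Ehrhard's inequality, in Proposition~\ref{pr:chernoff}, is an idea from \cite{PV,Val}.

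Section~\ref{results} contains the results. In Section~\ref{key} they are derived from four key propositions, apart from Theorem~\ref{th:crit}. The lemmas are stated in Section~\ref{lemmas}. The propositions, Theorem~\ref{th:crit} and the lemmas are proved in Sections~\ref{proofs props}, \ref{proof crit} and \ref{proofs lemmas}.

\section{Results and discussion}\label{results}

\subsection{Observations, tests and efficiency}

Let $Z,Z_1,\dots,Z_d$ be independent standard normal variables, with distribution function $\Phi$ and density $\varphi$, and let $\ZZ=(Z_1,\dots,Z_d)$. We observe $\X=\ZZ+\s$, where $\s=\sqrt n\,\boldsymbol\theta$ and the sample size $n$ is any positive real number. Put $\|\mathbf z\|_p=(\sum|z_j|^p)^{1/p}$, read as $\min|z_j|$, $\prod|z_j|^{1/d}$, $\max|z_j|$ for $p=-\infty,0,\infty$. The $p$-mean test rejects if $\|\X\|_p>c$, where $\PP(\|\ZZ\|_p>c)=\al$. Its power is
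\[
\Pi(\s)=\PP(\|\ZZ+\s\|_p>c).
\]
For $0<\al<\be<1$ and a Euclidean unit vector $\uu$, let
\[
t_p=t_p(\uu)=\inf\{t\ge0\colon\Pi(t\uu)\ge\be\},\qquad \are_{p,2,\uu}=t_2^2/t_p^2 .
\]
The sample size needed in the direction $\uu$ is $t_p^2/\|\boldsymbol\theta\|_2^2$. The same ratio is the Pitman efficiency for non-normal observations \cite[Section~2.2]{P2}, and statements about $\Pi(\s)$ for fixed $\al,\be$ transfer at once to the normally admissible pairs $(n,\boldsymbol\theta)$ of \cite{P1}.

We use two facts from \cite{P2}. First, $\Pi(t\uu)$ is continuous and strictly increasing in $t\ge0$. Second, the extreme values of $\are_{p,2,\uu}$ are attained at
\[
\uu_*=d^{-1/2}(1,\dots,1)\quad\text{and}\quad\ee_1=(1,0,\dots,0);
\]
the direction $\uu_*$ is the worst for $p\ge2$ and the best for $p\le2$.

Throughout,
\[
x=\Phi^{-1}(1-\al),\quad y=\Phi^{-1}(\be),\quad L=\ln\frac1\al,\quad M=\ln\frac1{1-\be}.
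\]
All quantities may vary with $d$ unless they are said to be fixed, and limits are taken as $d\to\infty$. In the proofs we pass to subsequences without comment.

\subsection{Varying exponents}

For $p\in(-\frac12,\infty)\setminus\{0\}$, let
\[
\mu_p(s)=\E|Z+s|^p,\quad\mu_p=\mu_p(0),\quad f_p(s)=|\mu_p(s)-\mu_p|,\quad\si_p^2=\Var|Z|^p.
\]
For $p=0$, define $f_0$ and $\si_0$ with $\ln|\cdot|$ in place of $|\cdot|^p$.

For the remaining exponents, one normalization covers all the regimes and the transitions between them. For $p\ne0$ and $h,\la>0$, let
\[
\xi(z)=(|z|/h)^p,\qquad\ell_\la(s)=-\ln\E e^{-\la\xi(Z+s)},\qquad\ell=\ell_1 .
\]
For $p=\pm\infty$, $e^{-\la\xi}$ is the indicator of $\{|z|<h\}$ or $\{|z|>h\}$, respectively. By the strict convexity of $\la\mapsto\ln\E e^{-\la|Z|^p}$, the quantity $2\ell_1(0)-\ell_2(0)$ increases strictly with $h^{-p}$. Choose the unique $h$ for which
\begin{equation}\label{eq:h}
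d\,[2\ell_1(0)-\ell_2(0)]=1,\qquad\text{and put}\quad\De(\s)=\sum_{j=1}^d[\ell(s_j)-\ell(0)].
\end{equation}

For $\ga\in[1,2]$, let $\zeta_\ga$ be the stable variable with
\[
\ln\E e^{-\la\zeta_\ga}=\frac{\la^\ga-\la}{2^\ga-2}\qquad(\la>0),
\]
read as $\la\ln\la/(2\ln2)$ for $\ga=1$. For $\ga\in(0,1)$, let $\zeta_\ga$ be the $\ga$th power of the positive stable variable with Laplace transform $e^{-\la^\ga}$. Let $1/\zeta_0$ be standard exponential. With $Q_\ga$ the quantile function of $\zeta_\ga$ and $A_\ga=1/(2-2^\ga)$, put
\[
K_\ga(a,b)=\begin{cases}Q_\ga(a)-Q_\ga(b)&\text{if }1\le\ga\le2,\\ A_\ga\,[Q_\ga(a)/Q_\ga(b)-1]&\text{if }0\le\ga<1.\end{cases}
\]

\begin{theorem}\label{th:p}
Let $\al$ and $\be$ be fixed, and let $p$, $\s$ and $\uu$ vary.
\begin{enumerate}[(I)]
\item If $p\to p_0\in(-\frac12,\infty)$, then $\Pi(\s)\to\be$ if and only if
\[
\sum f_p(s_j)\sim(x+y)\,\si_p\sqrt d.
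\]
\item If $\limsup p\le-\frac12$ and $\min(2,1/|p|)\to\ga$, then $\Pi(\s)\to\be$ if and only if $\De(\s)\to K_\ga(\al,\be)$.
\item If $p\to\infty$ and $\min(2,2\ln d/p)\to\ga$, then $t_p(\uu)\sim\hat t$, where $\hat t$ is the positive root of $\De(t\uu)=K_\ga(1-\al,1-\be)$.
\end{enumerate}
\end{theorem}

Every sequence in $[-\infty,\infty]$ has a subsequence of one of these three kinds. The proof also applies when $\al$ and $\be$ converge to distinct limits in $(0,1)$. Part (III) is a statement about the sample size; Proposition~\ref{pr:stable} gives the limiting power under an additional condition.

\subsection{Varying error probabilities}

For $p\in[1,\infty)$, let
\[
I(\s)=\sup_{\la\ge0}\Big\{-\la c^p-\sum\ln\E e^{-\la|Z+s_j|^p}\Big\}.
\]
For $p=\infty$, let $I(\s)=-\sum\ln\PP(|Z+s_j|\le c)$. The next result is not asymptotic.

\begin{theorem}\label{th:err}
For all $d\ge1$, $p\in[1,\infty]$, $0<\al<\be<1$ and unit vectors $\uu$, the equation $I(t\uu)=M$ has a unique positive root $\hat t$, and
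\[
1\le\frac{\hat t}{t_p(\uu)}\le\frac{x+\sqrt{2M}}{x+y}.
\]
If $\be\ge\frac12$, the upper bound is at most $1+1.2/(x+y)$.
\end{theorem}

So $t_p\sim\hat t$ whenever $\be\ge\frac12$ and $x+y\to\infty$. Theorems~\ref{th:p} and \ref{th:err} together determine $t_p(\uu)$ to first order for all sequences with $p\ge1$, $\al\le\frac12\le\be$ and $\liminf(\be-\al)>0$.

The only $d$-dimensional quantity in $I$ is the critical value $c$. We now find it for $\al\to0$. Define $q$ by $d\PP(|Z|>q)=\al$.

\begin{theorem}\label{th:crit}
Let $\al\to0$ and let $p\in[1,\infty]$ vary.
\begin{enumerate}[(I)]
\item If $L/d\to\infty$, then $c\sim x\,d^{\max(1/p-1/2,\,0)}$.
\item If $L=O(d)$ and $p\to p_0\in[1,2]$, then
\[
c^p-d\mu_p\sim\inf_\la\frac{L+d\La(\la)}\la,\qquad\La(\la)=\ln\E e^{\la(|Z|^{p_0}-\mu_{p_0})}.
\]
The infimum is over $\la>0$ if $p\le2$, and over $0<\la\le q^{2-p}/2$ if $p>2$.
\item If $\liminf p>2$ and $p\le4\ln d$, then
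\[
(c/h)^p-d\ell(0)\sim\max_{0\le\rho\le1}\big\{x\sqrt{1-\rho}+\rho^{p/2}(q/h)^p\big\}.
\]
\item If $p\ge4\ln d$, then $c=q\,(1+o(1/\ln d))$.
\end{enumerate}
In each case, let $\hat c$ be the value obtained by omitting the error term. If $\be\ge\frac12$, the relation $t_p\sim\hat t$ remains true when $\hat c$ replaces $c$ in $I$.
\end{theorem}

\subsection{Efficiency relative to the LRT}

We begin with the transition at $p=2$.

\begin{corollary}\label{cor:two}
Let $\al,\be$ be fixed and $p\to2$. Then
\[
\are_{p,2,\uu_*}\to1\quad\text{and}\quad\are_{p,2,\ee_1}\sim d^{(p-2)/(2p)}.
\]
If $(p-2)\ln d\to b\in\R$, then for every varying $\uu$
\[
\are_{p,2,\uu}\sim\sum u_j^2\max(1,d^{1/4}|u_j|)^{p-2},
\]
and the extreme values tend to $1$ and $e^{b/4}$.
\end{corollary}

Thus, if $p\to2$ and $(p-2)\ln d\to\infty$, the range $[0.96,\infty]$ of the $3$-mean test improves to $[1,\infty]$. No fixed $p$ has this property.

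\begin{corollary}\label{cor:large}
Let $\al,\be$ be fixed, $p\to\infty$ and $p/\ln d\to b\in[0,\infty]$. With $p_*=\min(p,\ln d)$,
\[
\max_\uu\are_{p,2,\uu}\sim\frac{e\,(x+y)\sqrt{2d}}{2p_*d^{1/p_*}},\qquad\min_\uu\are_{p,2,\uu}=d^{-E(b)+o(1)}.
\]
Here $E(b)$ equals $\frac b2\ln2$ for $b\le1$, $\frac{b-1}2-\frac b2\ln\frac b2$ for $1\le b\le2$, and $\frac12$ for $b\ge2$.
\end{corollary}

In particular, $p=\ln d$ has the same best-case efficiency as $p=\infty$, while its worst case is about $d^{-0.347}$ instead of $d^{-1/2}$.

For vanishing error probabilities and $p\ge1$, put
\[
a_p=\frac{p\mu_p}{\sqrt2\,\si_p},\qquad\omega=\frac{x^{p-1}}{\si_p\sqrt d},\qquad\Psi_p(\omega)=\max_{0\le\rho\le1}\big\{\sqrt{1-\rho}+\omega\rho^{p/2}\big\}.
\]
This $a_p$ is the constant of \cite{P1}.

\begin{corollary}\label{cor:err}
\begin{enumerate}[(I)]
\item Let $p\ge1$ be bounded, $\al\to0$, $\be\ge\frac12$ and $x+y=o(\sqrt d)$. Then
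\[
\are_{p,2,\uu_*}=a_p\,\frac{x+y}{x\Psi_p(\omega)+y}+o(1).
\]
If also $(p-2)\ln d\to\infty$, then $\are_{p,2,\ee_1}\to\infty$.
\item Let $p\in(2,\infty)$ be fixed and $\al=1-\be\to0$. Then $\min_\uu\are_{p,2,\uu}\to a_p$ if and only if
\[
\limsup\omega\le(p-1)^{p-1}p^{-p/2}(p-2)^{1-p/2},
\]
and $\min_\uu\are_{p,2,\uu}\to0$ if and only if $\omega\to\infty$.
\end{enumerate}
\end{corollary}

For $p=3$, the threshold in (II) is $\ln(1/\al)=(1.358\ldots)\sqrt d$. By (I), the range $[1,\infty]$ is attainable whenever $x+y=o(\sqrt d)$: let $(p-2)\ln d\to\infty$ so slowly that $p\to2$ and $\omega\to0$.

\begin{corollary}\label{cor:small}
Let $\al\le\frac12\le\be$ and $\liminf(x+y)>0$.
\begin{enumerate}[(I)]
\item Let $p\in[-\infty,2]$ vary. If $(x+y)/\sqrt d$ tends to $0$ or to $\infty$, then $\limsup\max_\uu\are_{p,2,\uu}\le1$.
\item If $L/d\to b$ with $3-\ln4<2b<\infty$, and $M=O(d)$, then $\liminf\are_{1,2,\uu_*}>1$.
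\end{enumerate}
\end{corollary}

So the $1$-mean test can beat the LRT in the joint limit, although it does so in neither of the limits considered in \cite{P1,P2}.

\section{Key propositions, and proofs of the results of Section~\ref{results}}\label{key}

\subsection{Statements of the key propositions}

We refer to the hypotheses of parts (II) and (III) of Theorem~\ref{th:p}, with $p$ finite, as the \emph{negative case} and the \emph{large case}. Put $\ga_d=(h^2-1)/p$.

\begin{proposition}\label{pr:normal}
If $p\to p_0\in(-\frac12,\infty)$ and $\al$ is fixed, then for every varying $\s$
\[
\Pi(\s)=\Phi\Big(\frac{\sum f_p(s_j)}{\si_p\sqrt d}-x\Big)+o(1).
\]
\end{proposition}

\begin{proposition}\label{pr:stable}
In the negative or the large case, let $\De(\s)\to\de\in\R$, with $\de>-A_\ga$ if $\ga<1$. In the large case, assume also that $\De(\ka\s)=O(1)$ for some fixed $\ka>1$. Then, in distribution,
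\begin{align*}
\sum\xi(X_j)-d\ell(0)&\to\zeta_\ga+\de&&\text{if }\ga\ge1,\\
\Big(\sum\xi(X_j)\Big)^{\ga_d}&\to(A_\ga+\de)\,\zeta_\ga&&\text{if }\ga<1.
\end{align*}
\end{proposition}

\begin{proposition}\label{pr:diverge}
In the large case, if $\al$ is fixed and $\De(\s)\to\infty$, then $\Pi(\ka\s)\to1$ for each fixed $\ka>1$.
\end{proposition}

\begin{proposition}\label{pr:chernoff}
For $p\in[1,\infty]$ and all $d,\al,\s$, with $y(\s)=\Phi^{-1}(\Pi(\s))$,
\[
\tfrac12\max(y(\s),0)^2\le I(\s)\le-\ln(1-\Pi(\s)).
\]
\end{proposition}

\subsection{Proofs of Theorems~\ref{th:p} and \ref{th:err} and of the corollaries}

\begin{proof}[Proof of Theorem~\ref{th:p}]
Part (I) follows from Proposition~\ref{pr:normal}. For each $d$, the quantities $h,c,\De,\Pi,t_p,\hat t$ are continuous at $p=\pm\infty$. So in (II) and (III) we may assume that $p$ is finite.

Let $K$ be the constant in the part considered. Apply Proposition~\ref{pr:stable} to $\mathbf0$ and to $\s$. Under its conditions, $\Pi(\s)$ has a limit that is strictly decreasing in $\de$ in the negative case and strictly increasing in the large case. By the definition of $K$, this limit is $\be$ exactly when $\de=K$.

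In the negative case $\De\le0$, so it remains to consider $\lim\De(\s)<K$. Then $\De(t\s)=K'$ for some varying $t\in(0,1)$ and some fixed $K'<K$ allowed in Proposition~\ref{pr:stable}. Hence $\liminf\Pi(\s)\ge\lim\Pi(t\s)>\be$. This proves (II).

In the large case $e^{-\xi}$ is log-concave, so $\ell$ is convex. Thus $\hat t$ is unique, and $\De(\ka\s)\ge\ka\De(\s)$ for $\ka>1$. Fix $\ka>1$ and let $\s=\hat t\uu$. Proposition~\ref{pr:stable} applies to $\s/\ka$, and $\De(\s/\ka)\le K/\ka$, so $\limsup\Pi(\s/\ka)<\be$. If $\De(\ka^2\s)=O(1)$, it also applies to $\ka\s$ and gives $\liminf\Pi(\ka\s)>\be$. If $\De(\ka^2\s)\to\infty$, then $\Pi(\ka^3\s)\to1$ by Proposition~\ref{pr:diverge}. So eventually $\hat t/\ka\le t_p\le\ka^3\hat t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:err}]
The function $t\mapsto I(t\uu)$ is even and convex. By Proposition~\ref{pr:chernoff}, it is finite, less than $M$ at $0$, and tends to $\infty$. So $\hat t$ exists and is unique. The same proposition gives $y\le y(\hat t\uu)\le\sqrt{2M}$, whence $\hat t\ge t_p$. By Lemma~\ref{lem:known}(i), $t\mapsto x+y(t\uu)$ is convex, and it vanishes at $0$. Hence
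\[
\hat t/t_p\le(x+y(\hat t\uu))/(x+y),
\]
which gives the upper bound.

Let $\la=\E(Z\mid Z>y)$. Jensen's inequality gives $e^{-M}e^{\la^2}\le\E e^{\la Z}$, so $\la\le\sqrt{2M}$. Since $\la=dM/dy$, the difference $\sqrt{2M}-y$ decreases in $y$. At $y=0$ it equals $\sqrt{2\ln2}<1.2$.
\end{proof}

We shall use repeatedly that
\begin{equation}\label{eq:t2}
t_2^2\sim(x+y)\sqrt{2d}
\end{equation}
if $\al,\be$ are fixed, or if $x,y\ge0$ and $0<\liminf(x+y)$ and $x+y=o(\sqrt d)$. This follows from Lemma~\ref{lem:known}(iii), applied to $(Z+s)^2$ with $s\to0$. Also, for $x\ge0$,
\begin{equation}\label{eq:trivial}
x+y\le t_p\quad\text{and}\quad t_2\le\sqrt d+x+y.
\end{equation}
The first bound is the Neyman--Pearson lemma. The second holds because $c\le\sqrt d+x$ for $p=2$, by Gaussian concentration, and $\|\ZZ+t\uu\|_2\ge t+\ZZ\cdot\uu$.

\begin{proof}[Proof of Corollary~\ref{cor:two}]
As $p\to2$, we have $\mu_p''\to2$ locally uniformly, and $\mu_p(s)=|s|^p(1+O(s^{-2}))$ for $|s|\ge1$. Hence $f_p(s)\sim s^2\max(1,|s|)^{p-2}$ uniformly in $s\ne0$. By Theorem~\ref{th:p}(I) and \eqref{eq:t2},
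\[
t_p^2\sum u_j^2\max(1,t_p|u_j|)^{p-2}\sim(x+y)\sqrt{2d}\sim t_2^2 .
\]
This gives the claims for $\uu_*$ and $\ee_1$. It also shows that $t_p=O(d)$. So, for finite $b$, the sum is bounded away from $0$ and $\infty$. Then $t_p\asymp d^{1/4}$, and $t_p$ may be replaced by $d^{1/4}$ in the sum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
As before, assume that $p$ is finite. Since $h\to\infty$, $\ell(t)$ tends to $0$ for $t=(1-\vp)h$ and to $\infty$ for $t=(1+\vp)h$. So $t_p(\ee_1)\sim h$ by Theorem~\ref{th:p}(III).

For $\uu_*$ we use the notation of Section~\ref{lemmas}. We have $dG(0)\ge d\E g(Z)^2\to1$. By Lemma~\ref{lem:large}(i), $s=\hat t/\sqrt d$ therefore satisfies $\cosh ms-1\asymp1/(dG(0))$. Thus $t_p(\uu_*)^2\asymp1/(m^2G(0))$. Both claims now follow from \eqref{eq:t2} and Lemma~\ref{lem:scale}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:err}]
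(I) We first show that
\begin{equation}\label{eq:cp}
c^p-d\mu_p\sim\si_p\sqrt d\,x\,\Psi_p(\omega).
\end{equation}
Note that $x^2\sim2L$ and $x^2\le q^2\le2(L+\ln d)$. So either $q\sim x$, or both $q$ and $x$ are $O(\ln d)$, in which case $q^p/\sqrt d$ and $\omega$ tend to $0$. For $\liminf p>2$, \eqref{eq:cp} now follows from Theorem~\ref{th:crit}(III) and Lemma~\ref{lem:scale}(iii).

For $p\to p_0\le2$, use Theorem~\ref{th:crit}(II). Since $L=o(d)$, the minimizing $\la$ tends to $0$, and $\La(\la)\sim\si_p^2\la^2/2$. If $p\le2$, the minimum is equivalent to $\si_p\sqrt d\,x$, and $\Psi_p(\omega)\to1$. If $p>2$, it is equivalent to $\sqrt{2d}\,x\Psi_2(\omega)$, because $\Psi_2(\omega)$ is $1$ for $\omega\le\frac12$ and $\omega+1/(4\omega)$ otherwise. As $\Psi_p/\Psi_2\to1$ uniformly when $p\to2$, \eqref{eq:cp} follows.

Let $\s=(s,\dots,s)$ and $D=d\mu_p(s)-c^p$. By Jensen's inequality, $I(\s)=0$ if $D\le0$. So, if $c^p-d\mu_p$ is at least of order $d$, then so is $\hat t^2$, and both sides of the claimed formula tend to $0$. Otherwise use the expansion
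\[
-\ln\E e^{-\la|Z+s|^p}=\la\mu_p(s)-\tfrac12\la^2\si_p^2(1+o(1))\qquad(\la,s\to0).
\]
By concavity in $\la$, it gives $I(\s)\sim D^2/(2d\si_p^2)$ when $s\to0$ and $0<D=o(d)$. Since $\mu_p(s)-\mu_p\sim p\mu_ps^2/2$ and $\sqrt{2M}=y+O(1)$, we obtain
\[
\tfrac12p\mu_p\hat t^2\sim\si_p\sqrt d\,(x\Psi_p(\omega)+y).
\]
The formula follows from Theorem~\ref{th:err} and \eqref{eq:t2}.

Now take $\s=t\ee_1$. A nonnegative variable $Y$ satisfies $\ln\E e^{-\la Y}\le-\la\E Y+\la^2\E Y^2/2$ for $\la\ge0$. Hence, with probability at least $\be$, both $X_1\ge t-y-O(1)$ and $\sum_{j\ge2}|X_j|^p\ge d\mu_p-O((1+y)\sqrt d)$. By \eqref{eq:cp},
\[
t_p(\ee_1)^2=O\big((x+y)^2+t_2^{4/p}\big),
\]
which is $o(t_2^2)$ when $(p-2)\ln d\to\infty$.

(II) We have $\Psi_p(\omega)=1$ if and only if $\omega\le(1-\sqrt{1-\rho})\rho^{-p/2}$ for all $\rho\in(0,1]$. The right side is smallest when $\sqrt{1-\rho}=1/(p-1)$, where it equals the stated threshold. Also $\omega\le\Psi_p(\omega)\le1+\omega$. This settles the case $x=o(\sqrt d)$. If $\sqrt d=O(x)$, then $\omega\to\infty$. Moreover $c\ge x$, so the bound $D>0$ at the root shows that $\hat t$ is at least of order $xd^{1/2-1/p}$, whereas $t_2=O(x)$ by \eqref{eq:trivial}.
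\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
(I) If $(x+y)/\sqrt d\to\infty$, use \eqref{eq:trivial}. Let $x+y=o(\sqrt d)$, and suppose that $t_p(\uu_*)^2\le(1-\vp)t_2^2=ds^2$ for a fixed $\vp>0$. Then $s\to0$. The test has power at least $\be$ at each of the points $(\pm s,\dots,\pm s)$. By the Neyman--Pearson lemma for their uniform mixture, so does the size-$\al$ test based on $\sum Y(X_j)$, where $Y(z)=2s^{-2}\ln\cosh sz$.

Here $0\le Y(z)\le z^2$, and $Y''\to2$ boundedly. So the variances of $Y(Z)$ and $Y(Z+s)$ tend to $2$, and their means differ by $s^2(1+o(1))$. Lemma~\ref{lem:known}(iii) gives $ds^2\ge(1+o(1))(x+y)\sqrt{2d}$, contrary to \eqref{eq:t2}.

(II) For $p=1$, the bound $\E e^{\la|Z|}\le2e^{\la^2/2}$ gives $c^2\le2d(L+d\ln2)$. Since $\|\X\|_1\ge\sum X_j$,
\[
t_1(\uu_*)\le\sqrt{2L+d\ln4}+y.
\]
For $p=2$, Cram\'er's theorem gives $c^2/d\to r>1$ with $r-1-\ln r=2b$, so $r>4$. Also
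\[
I(t\uu)\le\sup_{\la\ge0}\Big\{\frac{\la t^2}{1+2\la}-\la(c^2-d)\Big\}=\tfrac12\max\big(t-\sqrt{c^2-d},0\big)^2.
\]
By Theorem~\ref{th:err}, $t_2\ge(1+o(1))(\sqrt{2L+d\ln r}+y)$. Since $y=O(\sqrt d)$, the claim follows.
\end{proof}

\section{Statements of the lemmas}\label{lemmas}

Put
\[
g_\la=1-e^{-\la\xi},\qquad G_\la(s)=\E g_\la(Z+s),\qquad\De_\la(\s)=\sum[\ell_\la(s_j)-\ell_\la(0)],
\]
with $g=g_1$ and $G=G_1$. Thus $\ell_\la=-\ln(1-G_\la)$. Let $\bar\la=\la$ if $\ga\ge1$ and $\bar\la=\la^{\ga_d}$ if $\ga<1$. Call a varying $\la>0$ \emph{admissible} if $\bar\la\asymp1$. In the large case, put $m=\min(\sqrt p,h)$.

\begin{lemma}\label{lem:scale}
\begin{enumerate}[(i)]
\item We have $h\to0$ in the negative case and $h\to\infty$ in the large case. In both, $d\E g(Z)^2\to1$, $dG(0)^2\to0$ and $\min(2,\ga_d)\to\ga$.
\item In the large case, with $p_*=\min(p,\ln d)$,
\[
h^2\sim(2p_*/e)\,d^{1/p_*}\quad\text{and}\quad G(0)=\big(m^2/(eh^2)\big)^{m^2/2}e^{o(m^2)}.
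\]
\item If $p\to p_0\in(0,\infty)$, then $h^p\sim\si_p\sqrt d$, $d\ell(0)=d\mu_p/h^p+O(1)$, $d\Var g(Z)\to1$ and $d\E g(Z)^2=O(1)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:null}
In the negative or the large case, $G_\la(0)\sim\bar\la G(0)$ for admissible $\la$. If $\ga<1$, then $dG(0)\to A_\ga$ and $d\PP(\xi(Z)>1)\asymp1$. If $\ga\ge1$ and $\la$ is fixed, then $d[\la\ell(0)-\ell_\la(0)]\to\ln\E e^{-\la\zeta_\ga}$.
\end{lemma}

\begin{lemma}\label{lem:large}
In the large case, let $\la$ be admissible.
\begin{enumerate}[(i)]
\item For each fixed $R$, uniformly in $0<|s|\le R/m$,
\[
G_\la(s)-G_\la(0)\sim G_\la(0)(\cosh ms-1).
\]
\item $G_\la(s)\asymp G(s)$ uniformly in $s$.
\item If $\ka>1$ is fixed, $m|s|\to\infty$ and $\ell(\ka s)=O(1)$, then $G(s)=o(G(\ka s))$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:alt}
Under the conditions of Proposition~\ref{pr:stable}, $\De_\la(\s)=\bar\la\De(\s)+o(1)$ for admissible $\la$.
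\end{lemma}

The next lemma assumes the hypotheses of Theorem~\ref{th:crit}(III). Write $\xi_j=\xi(Z_j)$, $N(r)=d\PP(\xi_1>r)$, $J=\xi(q)$ and $\nu=2/p$. Let $\tau$ be the maximum in that statement. Then $N(J)=\al$ and $\max(x,J)\le\tau\le x+J$.

\begin{lemma}\label{lem:tail}
\begin{enumerate}[(i)]
\item $N(1)=O(1)$, and eventually $N(vr)\le v^{-1/3}N(r)$ for all $r,v\ge1$.
\item For fixed $\de>0$, uniformly in $r\ge\de\tau$,
\[
\ln N(r)\le-L\min\{(r/J)^\nu,1\}+o(L).
\]
\item Fix $\vp\in(0,1)$, and let $B$ be the centered sum of the variables $\xi_j\ii{\xi_j\le\de\tau}$, where $\de>0$ is fixed and small enough. For $b\in[\vp\tau,3\tau]$,
\[
\ln\PP(B>b)\le-L\min\{(b/x)^2,2\}+o(L).
\]
The same bound holds if some of the summands are omitted.
\item If $\tau\asymp b\asymp x$, then $\ln\PP\big(\sum_{j\ge2}\xi_j-d\ell(0)>b\big)\ge-L(b/x)^2+o(L)$.
\end{enumerate}
\end{lemma}

Finally, we collect the classical results that we use.

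\begin{lemma}\label{lem:known}
\begin{enumerate}[(i)]
\item \emph{(Ehrhard \cite{Ehr}.)} The functional $A\mapsto\Phi^{-1}(\PP(\ZZ\in A))$ is concave under Minkowski combinations of convex sets. In particular, for $p\ge1$, $F(r,\s)=\Phi^{-1}(\PP(\|\ZZ+\s\|_p\le r))$ is jointly concave in $r>0$ and $\s$.
\item \emph{(\cite{MRS}.)} If $\E e^{-\la W_d}\to\E e^{-\la W}<\infty$ for all $\la>0$, then $W_d\to W$ in distribution.
\item \emph{(Cram\'er; see \cite{SS}.)} Let $Y_1,\dots,Y_d$ be i.i.d., with a varying law of variance $v$. If $\liminf v>0$, $\E e^{\de|Y_1|}=O(1)$ for a fixed $\de>0$, and $z=o(\sqrt d)$, then the $\Phi(z)$-quantile of $\sum Y_j$ is $d\E Y_1+\sqrt{dv}\,(z+o(1+|z|))$.
\item \emph{(Kolmogorov; see \cite[Theorem~5.2.2]{St}.)} If instead $z\to\infty$ and $|Y_1-\E Y_1|$ is bounded by a constant that is $o(\sqrt{dv}/z)$, then
\[
\ln\PP\big(\textstyle\sum(Y_j-\E Y_j)>z\sqrt{dv}\big)\sim-z^2/2.
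\]
\end{enumerate}
\end{lemma}

\section{Proofs of the key propositions}\label{proofs props}

\begin{proof}[Proof of Proposition~\ref{pr:normal}]
Let $\psi(z)=(|z|^p-1)/p$, or $\ln|z|$ if $p=0$. The test rejects when $\sum\psi(X_j)$ is large. The ratio $f_p/\si_p$ is unchanged if both are computed from $\psi$, and we do so here. Some moment of $\psi(Z+s)$ of order greater than $2$ is locally bounded in $(p,s)$. So $\sum\psi(Z_j)$ satisfies Lyapunov's condition, and $\psi(Z+s)$ is continuous in $(p,s)$ as an element of $L^2$.

Suppose first that $\sum f_p(s_j)=O(\sqrt d)$. It suffices to show that
\begin{equation}\label{eq:var}
\sum\Var[\psi(Z_j+s_j)-\psi(Z_j)]=o(d).
\end{equation}
By $L^2$-continuity, the terms with $|s_j|\le\de$ are uniformly small when $\de$ is small. As $f_p$ increases in $|s|$, there are only $O(\sqrt d)$ other terms. For $|s|\ge1$ we have $\Var\psi(Z+s)=O(1+|s|^{2p-2})$: use the mean value theorem on $\{|Z|\le|s|/2\}$ and H\"older's inequality on its complement. This proves \eqref{eq:var} for $p\le1$. For $p>1$, we have $|s|^p=O(f_p(s))$ when $|s|\ge1$, and so
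\[
\sum|s_j|^{2p-2}\ii{|s_j|\ge1}=O(d^{1/2}+d^{1-1/p})=o(d).
\]

If $\sum f_p(s_j)/\sqrt d\to\infty$, shrink $\s$ until $\sum f_p(s_j)/(\si_p\sqrt d)$ equals any given constant. By the monotonicity of the power, $\Pi(\s)\to1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:stable}]
We have
\[
\E\exp\Big(-\la\sum\xi(X_j)\Big)=\exp(-d\ell_\la(0)-\De_\la(\s)).
\]
For $\ga\ge1$, the claim follows from Lemmas~\ref{lem:null}, \ref{lem:alt} and \ref{lem:known}(ii). For $\ga<1$ and admissible $\la$, the first two of these lemmas show that the right side is $\exp(-\bar\la(A_\ga+\de))+o(1)$. If $\ga>0$, take $\la$ fixed to conclude.

If $\ga=0$, take $\la=v^{1/\ga_d}$ with $v>0$ fixed. With $W=(\sum\xi(X_j))^{\ga_d}$, we get $\E\exp(-(vW)^{1/\ga_d})\to e^{-v(1+\de)}$. The function $\exp(-w^{1/\ga_d})$ tends to $\ii{w<1}$ uniformly outside any neighborhood of $1$. So $\PP(W<1/v)\to e^{-v(1+\de)}$, as required.
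\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:diverge}]
By Markov's inequality, for any $\la>0$,
\begin{equation}\label{eq:markov}
1-\Pi(\s)\le\exp\Big(\la\xi(c)-\sum\ell_\la(s_j)\Big).
\end{equation}
If $\ga\ge1$, then $\xi(c)-d\ell(0)=O(1)$ by Proposition~\ref{pr:stable} with $\s=\mathbf0$, and we take $\la=1$.

If $\ga<1$, that proposition gives $(c/h)^{h^2-1}\asymp1$. So $c\sim h$, and $\la=1/\xi(c)$ is admissible. If $\ell(s_j)\ge1$ for some $j$, then $|s_j|\ge(1+o(1))h$, and hence $\PP(|Z_j+\ka s_j|>c)\to1$. Otherwise $\sum G(s_j)\ge\frac12\sum\ell(s_j)\to\infty$. Then $\sum\ell_\la(s_j)\to\infty$ by Lemma~\ref{lem:large}(ii), and \eqref{eq:markov} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:chernoff}]
For $p=\infty$ the upper bound is an equality, and the lower bound follows from $\Phi(-z)\le e^{-z^2/2}$ for $z\ge0$. Let $p<\infty$ and $T=\|\X\|_p^p$. The upper bound is Markov's inequality.

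By Lemma~\ref{lem:known}(i), $r\mapsto\Phi^{-1}(\PP(T\le r))=F(r^{1/p},\s)$ is concave and increasing. Its tangent at $c^p$, of slope $k>0$, gives
\[
\PP(T\le r)\le\Phi(-y(\s)+k(r-c^p))\quad\text{for all }r\in\R.
\]
So $T$ is stochastically larger than $c^p+(y(\s)+Z)/k$, and
\[
-\la c^p-\ln\E e^{-\la T}\ge\la y(\s)/k-\la^2/(2k^2).
\]
Take $\la=k\max(y(\s),0)$.
\end{proof}

\section{Proof of Theorem~\ref{th:crit}}\label{proof crit}

Let $c_0$ be the median of $\|\ZZ\|_p$. In each case we shall also check that
\begin{equation}\label{eq:precision}
\hat c-c=o(c-c_0).
\end{equation}
By the concavity of $r^{1/p}$, it is enough to check the same relation for the $p$th powers.

Relation \eqref{eq:precision} implies the last assertion of the theorem. Indeed, let $t(r)$ be the largest $t\ge0$ with $F(r,t\uu)\ge-y$, so that $t(c)=t_p$. By Lemma~\ref{lem:known}(i), $t(r)$ is concave, increasing and nonnegative for $r\ge c_0$. Hence
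\[
|t(\hat c)/t(c)-1|\le|\hat c-c|/(c-c_0)\to0.
\]
For the same reason $F(\hat c,\mathbf0)\sim x\to\infty$. Now apply Theorem~\ref{th:err} to the test with critical value $\hat c$.

\subsection{Case: $L/d\to\infty$}

Let $b=d^{\max(1/p-1/2,0)}$. There is a unit vector $\mathbf v$ with $b\,\mathbf v\cdot\ZZ\le\|\ZZ\|_p\le b\|\ZZ\|_2$. So $bx\le c\le b(x+\sqrt d)$ and $c_0\le b\sqrt d$. This gives (I) and \eqref{eq:precision}.

\subsection{Case: $L=O(d)$ and $p\to p_0\in[1,2]$}

Let $\tau$ be the infimum in (II), attained at $\la_*$. Put $L_1=d[\la_*\La'(\la_*)-\La(\la_*)]$. Then
\begin{equation}\label{eq:tau}
\tau=d\La'(\la_*)+(L-L_1)/\la_* .
\end{equation}
We have $L_1\le L$, with equality unless $p>2$ and $\la_*=q^{2-p}/2$. As $L_1=O(d)$, $\la_*$ stays in a compact subset of $\{\La<\infty\}$. So $\La''\asymp1$ on $[0,\la_*]$, and $L_1\asymp d\la_*^2$.

If $L_1<L$, then $\la_*=d^{o(1)}$ because $q^2=O(d)$. In that case $L_1=d^{1+o(1)}$ and $q^2\sim2L$. So always $L_1\to\infty$ and $\tau/\sqrt d\to\infty$. Since $c_0^p=d\mu_p+O(\sqrt d)$, relation \eqref{eq:precision} will follow from (II).

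Let $Y_j=|Z_j|^p\ii{|Z_j|\le2q}$. Then $d\E Y_1=d\mu_p+o(1)$ and $d\PP(|Z|>2q)=o(\al)$. Let $\La_d$ be the cumulant generating function of $Y_1-\E Y_1$. Fix a small $\vp>0$ and put $\la=(1-\vp)\la_*$. If $p_0=2$, then eventually $\la Y_1\le1+(1-\vp/2)Z_1^2/2$, by the constraint on $\la_*$ when $p>2$. If $p_0<2$, then $Y_1\le1+|Z_1|^{p_1}$ for a fixed $p_1<2$. By dominated convergence, $\La_d''/\La''\to1$ uniformly on $[0,\la]$. Hence $\La_d(\la)\sim\La(\la)$ and $\La_d'(\la)\sim\La'(\la)$.

Since $\La(\la)\le(1-\vp)\La(\la_*)$, Markov's inequality gives
\[
\PP\big(\|\ZZ\|_p^p-d\mu_p>\tau/(1-\vp)^2\big)\le o(\al)+e^{-L/(1-\vp)}<\al .
\]

For the lower bound, tilt the law of each $Y_j$, $j\ge2$, by $e^{\la Y_j}$. Under the tilted law their sum has variance $O(d)$. Chebyshev's inequality then gives
\begin{align*}
\ln\PP\Big(\sum_{j\ge2}Y_j-d\mu_p>(1-\vp)d\La'(\la)\Big)&\ge-d[\la\La'(\la)-\La(\la)]-o(L_1)\\
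&\ge-(1-\vp')L_1
\end{align*}
for some fixed $\vp'>0$. Here $\La'(\la)=(1-O(\vp))\La'(\la_*)$.

If $L-L_1<\vp L$, the last term of \eqref{eq:tau} is at most $\vp\tau$, and we ignore it. Otherwise we require also that $Z_1^2>2(1-\vp)(L-L_1)$. This event has probability $\exp(-(1-\vp)(L-L_1)+o(L))$. On it, $|Z_1|^p\ge(1-\vp+o(1))(L-L_1)/\la_*$, because $q^2\asymp L-L_1$ and $p\to2$. In both situations, $\|\ZZ\|_p^p-d\mu_p>(1-O(\vp))\tau$ with probability greater than $\al$. This proves (II).

\subsection{Case: $\liminf p>2$ and $p\le4\ln d$}

Use the notation of Lemma~\ref{lem:tail}, and let $S=\sum\xi_j-d\ell(0)$. The variable $S$ is bounded in probability. This follows from Proposition~\ref{pr:stable} if $p\to\infty$, and from Lemma~\ref{lem:scale}(iii) if $p$ is bounded. So it suffices to show that the $(1-\al)$-quantile of $S$ is equivalent to $\tau$; this gives \eqref{eq:precision} too. Fix $\vp\in(0,1)$.

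\emph{Upper bound.} Take $\de$ small, and call $\xi_j$ a \emph{jump} if $\xi_j>\de\tau$. Since $\ell(0)\ge G(0)$,
\[
d\E\xi_1\ii{\xi_1\le\de\tau}-d\ell(0)\le d\E\xi_1^2\ii{\xi_1\le1}+\de\tau N(1)\le\vp\tau
\]
eventually. So $S\le B+(\text{sum of the jumps})+\vp\tau$.

By Lemma~\ref{lem:tail}(i), some jump exceeds $(1+\vp)\tau$ with probability at most $(1+\vp)^{-1/3}\al$. By parts (ii) and (iii) of that lemma, the probability that there are more than $3/\de$ jumps, or that $B>3\tau$, is $o(\al)$.

Outside these events, round $B$ down to a multiple $b$ of $\vp\tau$, with $b=0$ if $B\le\vp\tau$. Round the jumps down to points $r_1,\dots,r_k$ of the grid $\{\de\tau(1+\vp)^i\}_{i\ge0}$. Then
\begin{equation}\label{eq:round}
S\le(1+\vp)\Big(b+\sum r_i\Big)+2\vp\tau .
\end{equation}
The number of possible configurations $(b,r_1,\dots,r_k)$ is bounded. Sum over the positions of the jumps and use independence. Lemma~\ref{lem:tail} shows that a configuration has probability at most $\exp(-L\mathcal C+o(L))$, where
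\[
\mathcal C=\min\{(b/x)^2,2\}+\sum\min\{(r_i/J)^\nu,1\}.
\]
Let $\eta=\min(\vp^2,\de/2)$. The configurations with $\mathcal C\ge1+\eta$ have total probability $o(\al)$. We claim that all the others satisfy $b+\sum r_i\le(1+2\vp)\tau$.

Each jump contributes at least $\de$ to $\mathcal C$. So, if some $r_i\ge J$, it is the only jump and $b\le\vp x$, which proves the claim. Otherwise put $\rho=\sum(r_i/J)^\nu$. Then
\[
b\le x\sqrt{1+\eta-\rho}\quad\text{and}\quad\sum r_i\le J\min(\rho^{p/2},\rho).
\]
The total is at most $\tau+\vp x$ if $\rho\le1$, and at most $(1+\eta)J+\vp x$ if $\rho>1$. This proves the claim. By \eqref{eq:round}, eventually $\PP(S>(1+7\vp)\tau)<\al$.

\emph{Lower bound.} Suppose that $\tau\sim J$. Consider the disjoint events on which $\xi_j$ is the only summand above $(1-\vp)J$. Since $N((1-\vp)J)\to0$ and $S-\xi_j$ is bounded in probability,
\[
\PP(S>(1-2\vp)J)\ge(1+o(1))N((1-\vp)J)\ge(1+o(1))(1-\vp)^{-1/3}\al>\al .
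\]
If $\tau\sim x$, then $\PP(S>(1-\vp)x)>\al$ by Lemma~\ref{lem:tail}(iv).

When $p\to\infty$ we have $\tau\sim\max(x,J)$. So in the remaining case $p$ is bounded, $J\asymp x$, and the maximizing $\rho$ has a limit in $(0,1)$. Then $q^p\asymp x\sqrt d$, which forces $q^2\sim2L$. Hence
\[
\ln\PP\big(\xi_1>(1-\vp)\rho^{p/2}J\big)=-(1-\vp)^\nu\rho L+o(L).
\]
Combine this with Lemma~\ref{lem:tail}(iv) for $b=(1-\vp)x\sqrt{1-\rho}$. We get $\ln\PP(S>(1-\vp)\tau)\ge-(1-\vp)^\nu L+o(L)>-L$. This proves (III).

\subsection{Case: $p\ge4\ln d$}

The norm $\|\cdot\|_p$ decreases in $p$. So $c$ lies between the critical values $c_\infty$ and $c'$ for the exponents $\infty$ and $p'=4\ln d$. Since $d\PP(|Z|>c_\infty)\sim\al$, we have $c_\infty=q+o(1/q)=q(1+o(1/\ln d))$.

Let $h$ and $J$ refer to $p'$, for which $\ga=\frac12$. By Lemmas~\ref{lem:scale} and \ref{lem:null}, $h^2\sim2\ln d$, $d\ell(0)=O(1)$ and $d\PP(|Z|>h)\asymp1$. The hazard rate of $|Z|$ at $z$ is equivalent to $z$ as $z\to\infty$, so $q^2-h^2\sim2L$. By Bernoulli's inequality,
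\[
J=\big(1+(1+o(1))L/\ln d\big)^{2\ln d}\ge(1+o(1))L^2 .
\]
Part (III) now gives $(c'/h)^{p'}\sim J$, that is, $c'=q(1+o(1/\ln d))$. This proves (IV). Finally, $c_0$ is at most the median for $p'$, which is $q\,(O(1)/J)^{1/p'}$. So $q-c_0$ is at least of order $q/\ln d$, and \eqref{eq:precision} follows. \qed

\section{Proofs of the lemmas}\label{proofs lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Let $p\to p_0\in[-\infty,\infty]\setminus\{0\}$. For fixed $h$, the quantity
\[
2\ell_1(0)-\ell_2(0)=\ln\big(1+\Var g(Z)/(1-G(0))^2\big)
\]
has a positive limit. So \eqref{eq:h} and monotonicity force $h\to0$ if $p_0<0$, and $h\to\infty$ if $p_0>0$. Hence $\xi(z)\to0$ for each $z\ne0$, and so $G(0)\to0$ and $d\Var g(Z)\to1$. Part (iii) follows from $g=\xi+O(\xi^2)$.

In the negative and large cases, Fatou's lemma gives $\E g(Z)^2/\xi(r)^2\to\infty$ for each fixed $r>0$. Also
\[
G(0)\le\xi(r)+\big(\E g(Z)^2\,\PP(\xi(Z)>\xi(r))\big)^{1/2},
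\]
and the last probability can be made arbitrarily small by the choice of $r$. So $G(0)^2=o(\E g(Z)^2)$, whence $d\E g(Z)^2\to1$ and $dG(0)^2\to0$. In the negative case, $\ga_d\sim1/|p|$.

In the large case, let $k\in\{1,2\}$ and $r=\min(kp,h^2)$. Then
\[
\E g(Z)^k\asymp\E\min(\xi(Z),1)^k=\big(r/(eh^2)\big)^{r/2}e^{o(r)}.
\]
For the upper bound, use $\min(\xi(z),1)^k\le(|z|/h)^r$ and Stirling's formula. For the lower bound, restrict to $|Z|\ge\sqrt r$. Taking $k=1$ gives the formula for $G(0)$.

Take $k=2$. If $h^2\ge2p$, we get $h^2\sim(2p/e)d^{1/p}$ and $p\le(1+o(1))\ln d$. If $h^2\le2p$, we get $h^2\sim2\ln d$ and $p\ge(1+o(1))\ln d$. The two expressions agree when $p\sim\ln d$. This proves (ii), and shows that $\min(2,\ga_d)\to\ga$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:null}]
The density $w$ of $\ln\xi(Z)$ satisfies
\[
-(\ln w)'(u)=(h^2e^{2u/p}-1)/p .
\]
This slope increases in $u$ and equals $\ga_d$ at $0$. So $w(u)\le w(0)e^{-\ga_du}$ for all $u$. By Lemma~\ref{lem:scale}(i), the slope is equivalent to $\ga_d$, uniformly for $|u|=O(1+1/\ga_d)$.

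Let $\ga<1$. Substituting $v=\ga_du$ and using dominated convergence, we obtain
\begin{align*}
\frac{\ga_dG_\la(0)}{w(0)}&=\int\big(1-\exp\{-(\bar\la e^v)^{1/\ga_d}\}\big)\frac{w(v/\ga_d)}{w(0)}\,dv\\
&=\bar\la\,\Gamma(1-\ga)+o(1).
\end{align*}
Likewise $\ga_d\PP(\xi(Z)>1)/w(0)\to1$. Since $g^2=2g_1-g_2$, we have $\E g(Z)^2\sim(2-2^\ga)G(0)$. The claims for $\ga<1$ follow.

Let $k\in\{1,2\}$ and $\ga\ge k$. The slope is at least $k+o(1)$ on compact sets. So, for fixed $u_0$ and $R$,
\[
\int_{u_0-R}^{u_0}e^{ku}w(u)\,du\ge(R+o(1))e^{ku_0}w(u_0),\qquad\int_{u_0}^\infty w\le(1+o(1))w(u_0).
\]
Hence, for each $\vp>0$, all but a vanishing fraction of $\E\min(\xi(Z),1)^k$ comes from $\{\xi(Z)\le\vp\}$. With $k=1$, this gives $G_\la(0)\sim\la G(0)$.

Put $\phi_\la(r)=\la(1-e^{-r})-(1-e^{-\la r})$, so that $\phi_2(\xi)=g^2$. By Lemma~\ref{lem:scale}(i),
\[
d[\la\ell(0)-\ell_\la(0)]=\frac{\E\phi_\la(\xi(Z))}{\E\phi_2(\xi(Z))}+o(1).
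\]
As $r\to0$, $\phi_\la(r)/r^2\to(\la^2-\la)/2$. If $\ga=2$, the ratio tends to this value, by the above with $k=2$. If $1\le\ga<2$, dominated convergence gives
\[
\frac{\E\phi_\la(\xi(Z))}{w(0)}\to\int_0^\infty\phi_\la(r)r^{-\ga-1}\,dr=\Gamma(-\ga)(\la^\ga-\la),
\]
read as $\la\ln\la$ for $\ga=1$. Divide by the same relation for $\la=2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $W$ have density proportional to $g_\la\varphi$ on $(0,\infty)$. Then
\begin{equation}\label{eq:tilt}
G_\la(s)=G_\la(0)\,e^{-s^2/2}\E\cosh sW .
\end{equation}
The mode $z_*$ of $W$ solves $z^2=pv/(e^v-1)$, where $v=\la\xi(z)$. Admissibility gives $\la^{1/p}\to1$. So the right side is equivalent to $p$ for $z\le(1-\vp)h$, tends to $0$ for $z\ge(1+\vp)h$, and never exceeds $p$. Thus $z_*\sim m\to\infty$.

Since $g_\la$ is log-concave on $(0,\infty)$, the ratio of the density of $W$ to $\varphi(z-z_*)$ decreases on each side of $z_*$. So $|W-z_*|$ is stochastically smaller than $|Z|$. Part (i) now follows from \eqref{eq:tilt}.

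(ii) As $|z|$ grows, $g_\la(z)/g(z)$ moves monotonically from $\la$ to $1$, while $\cosh sz$ increases. By Chebyshev's association inequality, $G_\la(s)/G(s)$ lies between $G_\la(0)/G(0)$ and $1$. Now use Lemma~\ref{lem:null}.

(iii) Since $G$ increases in $|s|$, we may assume that $s>0$ and $\ka=1+\vp\le2$. With $X=Z+s$, we have $G(s)\le2\E g(X)\ii{X>0}$. We split this expectation into three parts.

On $\{X<m/2\}$, the contribution is at most $G(s)\PP(W<m/2)=o(G(s))$. Here $W$ corresponds to $\la=1$, and we have used again that $\cosh sz$ increases in $|z|$.

The range $\{m/2\le X<(1+\vp/2)s\}$ is empty unless $s\to\infty$. In that case $\ell(\ka s)=O(1)$ forces $\xi((1+3\vp/4)s)=O(1)$, so $\xi(X)\to0$ uniformly on this range. There we also have $X+\vp s\ge(1+\vp/2)X$. From $r/(1+r)\le1-e^{-r}\le r$ we get
\[
g(X)/g(X+\vp s)\le\xi(X)+(1+\vp/2)^{-p}\to0 .
\]
So this part is $o(G(\ka s))$.

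Finally, for $z\ge\max(m/2,(1+\vp/2)s)$ and $s'=(1+\vp/4)s$,
\[
\varphi(z-s')/\varphi(z-s)\ge e^{\vp^2sz/16}\ge e^{\vp^2ms/32}\to\infty .
\]
So the third part is $o(G(s'))$, and hence $o(G(\ka s))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:alt}]
\emph{Case: large.} Let $R\to\infty$ so slowly that Lemma~\ref{lem:large}(i) still holds, for $\la$ and for $1$, and that $G(0)\cosh R\to0$. By Lemma~\ref{lem:null}, uniformly over the $j$ with $|s_j|\le R/m$,
\[
\ell_\la(s_j)-\ell_\la(0)=(\bar\la+o(1))(\ell(s_j)-\ell(0)).
\]
For the other $j$, Lemma~\ref{lem:large}(iii) gives $G(s_j)=o(G(\ka s_j)-G(0))$ uniformly. So the sum of these $G(s_j)$ is $o(1)\De(\ka\s)=o(1)$. By Lemma~\ref{lem:large}(ii), they contribute $o(1)$ to both $\De(\s)$ and $\De_\la(\s)$.

\emph{Case: negative, $\ga<1$.} The measure $g_\la(z)\,dz$ is the dilation of $(1-e^{-|z|^p})\,dz$ by the factor $h\la^{1/|p|}\to0$. As $\limsup p<-1$, the latter measures are finite and tight. So $g_\la(z)\,dz$, once normalized, converges weakly to the unit mass at $0$. Since $\varphi$ is uniformly continuous, $G_\la(s)=G_\la(0)(e^{-s^2/2}+o(1))$ uniformly in $s$. By Lemma~\ref{lem:null},
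\[
\De_\la(\s)=\bar\la A_\ga\Big(\frac1d\sum e^{-s_j^2/2}-1\Big)+o(1),
\]
which gives the claim.

\emph{Case: negative, $\ga\ge1$.} Put $\vp_s=1-e^{-s^2/2}$ and
\[
D_s(r)=\PP(|Z|\le r)-\PP(|Z+s|\le r)=\int_{-r}^r(1-e^{-s^2/2}\cosh sz)\varphi(z)\,dz .
\]
Then $0\le D_s(r)\le\vp_sr$. Also $D_s(r)\ge\vp_sr/2$ for $r\le\frac12$, because $\cosh sz\le e^{s^2z^2/2}$. Integration by parts gives
\[
G_\la(0)-G_\la(s)=\int_0^\infty D_s(r)\,\la|p|\,\xi(r)e^{-\la\xi(r)}\,\frac{dr}r .
\]
Fix a large $R$. The range $r\le Rh$ contributes at most $\vp_sRh$. The range $Rh<r<\frac12$ contributes at least a constant times $\vp_sh\int_R^{1/(2h)}v^p\,dv$. This integral tends to $\infty$, since $\liminf p\ge-1$ and $h\to0$. So the first range is negligible, uniformly in $s$.

For $r>Rh$ we have $e^{-\la\xi(r)}=1+O(R^{-1/3})$. Letting $R\to\infty$, we get $G_\la(0)-G_\la(s)\sim\la(G(0)-G(s))$ uniformly in $s\ne0$. As $G_\la(s)\le G_\la(0)\to0$, the same holds for the differences of $\ell_\la$ and $\ell$.
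\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
By Lemma~\ref{lem:scale}, $d\Var g(Z)\to1$ and $d\E g(Z)^2=O(1)$. Hence
\begin{equation}\label{eq:cheb}
N(r)=O(1+r^{-2})\quad\text{uniformly in }r>0 .
\end{equation}
The density of $Z^2$ is log-convex, and therefore so is its tail. Thus $-\ln N(r)$ is a concave increasing function of $r^\nu$. It is then also a concave function of $r^{\nu_0}$, where $\nu_0<1$ is a fixed upper bound for $\nu$.

(i) For $z'\ge z\ge0$ we have $\PP(|Z|>z')\le e^{-(z'^2-z^2)/2}\PP(|Z|>z)$. This gives $N(vr)\le v^{-h^2/p}N(r)$ for $r,v\ge1$. By Lemma~\ref{lem:scale}, eventually $h^2/p\ge\frac13$.

(ii) For $r\ge J$, use $N(r)\le\al$. Otherwise $J\to\infty$ and $r\ge\de J$. Concavity between $1$ and $J$ gives
\[
-\ln N(r)\ge L\,\frac{r^\nu-1}{J^\nu-1}-O(1)\ge L\Big((r/J)^\nu-\frac{\ln(1/\de)}{\ln J}\Big)-O(1).
\]

(iii) Let $\la$ vary with $\vp L\le\la\tau\le4L/\vp$, so that $\la^2=O(L)$. Fix $\eta>0$, and put $r_1=\eta/\la$ and $\xi'=\xi_1\ii{\xi_1\le r_1}$. Note that $r_1/\tau\asymp1/L$. We first show that, for $\de$ small enough, depending only on $\vp$ and $\nu_0$,
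\begin{equation}\label{eq:middle}
N(r_1)\to0\quad\text{and}\quad d\E e^{\la\xi_1}\ii{r_1<\xi_1\le\de\tau}\to0 .
\end{equation}
We have $N(r_1/2)=O(L)$ by \eqref{eq:cheb}, and $N(\tau)\le e^{-L}$. Put $k=(1-2^{-\nu_0})/2$. Concavity between $r_1/2$ and $\tau$ gives
\[
-\ln N(r)\ge2kL(r/\tau)^{\nu_0}-\ln L-O(1)\qquad(r_1\le r\le\tau).
\]
For $r\le\de\tau$ and small $\de$, also $\la r\le(4/\vp)L\,r/\tau\le kL(r/\tau)^{\nu_0}$. So, on $[r_1,\de\tau]$,
\[
e^{\la r}N(r)=O\big(L\exp(-k'L^{1-\nu_0})\big)
\]
for a fixed $k'>0$. Integration by parts gives \eqref{eq:middle}, since $\la\tau=O(L)$.

As $0\le\la\xi'\le\eta$, \eqref{eq:middle} implies
\[
\ln\E e^{\la B}\le\tfrac12e^\eta\la^2\,d\Var\xi'+o(1).
\]
If $\la$ is bounded, then $\la\xi'=O(g(Z_1))$, and the right side is $O(1)$. If $\la\to\infty$, then
\[
d\E(g(Z_1)-\xi')^2\le N(r_1)+r_1^2\,d\E\xi'^2\to0,
\]
so $d\Var\xi'\to1$. Since $\eta$ is arbitrary, in both cases $\ln\E e^{\la B}\le\la^2/2+o(L)$.

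The choice $\la=\min(b,4L/b)$ eventually satisfies our assumption on $\la$, and Markov's inequality gives (iii). Omitting a centered summand can only decrease $\E e^{\la B}$.

(iv) Take $\la=x$ above, and let $\eta\to0$ so slowly that $N(r_1)\to0$ and $d\Var\xi'\to1$ remain true. Then $d\E\xi'\ge dG(0)-N(r_1)=d\ell(0)-O(1)$. The variable $\xi'$ is bounded by $\eta/x$. Apply Lemma~\ref{lem:known}(iv) to the truncated variables $\xi_j\ii{\xi_j\le r_1}$, $j\ge2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBM} G.~Ben Arous, L.~V. Bogachev and S.~A. Molchanov. Limit theorems for sums of random exponentials. \emph{Probab. Theory Related Fields} 132 (2005), 579--612.
\bibitem{BKLP} F.~Brosset, T.~Klein, A.~Lagnoux and P.~Petit. Large deviations at the transition for sums of Weibull-like random variables. \emph{S\'eminaire de Probabilit\'es LI}, Springer, 2022.
\bibitem{Ehr} A.~Ehrhard. Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.} 53 (1983), 281--301.
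\bibitem{IS} Yu.~I. Ingster and I.~A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem{Jan} A.~Jan{\ss}en. Limit laws for power sums and norms of i.i.d.\ samples. \emph{Probab. Theory Related Fields} 146 (2010), 515--533.
\bibitem{KP1} A.~B. Kock and D.~Preinerstorfer. Consistency of $p$-norm based tests in high dimensions: characterization, monotonicity, domination. \emph{Bernoulli} 29 (2023); arXiv:2103.11201.
\bibitem{KP2} A.~B. Kock and D.~Preinerstorfer. Enhanced power enhancements for testing many moment equalities: beyond the $2$- and $\infty$-norm. arXiv:2407.17888.
\bibitem{LT} A.~Lytova and K.~Tikhomirov. The variance of the $\ell_p^n$-norm of the Gaussian vector, and Dvoretzky's theorem. \emph{St. Petersburg Math. J.} 30 (2019).
\bibitem{MRS} A.~Mukherjea, M.~Rao and S.~Suen. A note on moment generating functions. \emph{Statist. Probab. Lett.} 76 (2006), 1185--1189.
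\bibitem{Nag} A.~V. Nagaev. Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold, I, II. \emph{Theory Probab. Appl.} 14 (1969).
\bibitem{PV} G.~Paouris and P.~Valettas. A Gaussian small deviation inequality for convex functions. \emph{Ann. Probab.} 46 (2018); arXiv:1611.01723.
\bibitem{PVZ} G.~Paouris, P.~Valettas and J.~Zinn. Random version of Dvoretzky's theorem in $\ell_p^n$. \emph{Stochastic Process. Appl.} 127 (2017).
\bibitem{P1} I.~Pinelis. Asymptotic efficiency of $p$-mean tests for means in high dimensions. arXiv:1006.0505.
\bibitem{P2} I.~Pinelis. Schur$^2$-concavity properties of Gaussian measures, with applications to hypotheses testing. arXiv:1006.0502.
\bibitem{SS} L.~Saulis and V.~A. Statulevi\v{c}ius. \emph{Limit Theorems for Large Deviations}. Kluwer, 1991.
\bibitem{Sch} M.~Schlather. Limit distributions of norms of vectors of positive i.i.d.\ random variables. \emph{Ann. Probab.} 29 (2001), 862--881.
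\bibitem{St} W.~F. Stout. \emph{Almost Sure Convergence}. Academic Press, 1974.
\bibitem{Val} P.~Valettas. On the tightness of Gaussian concentration for convex functions. arXiv:1706.09446.
\end{thebibliography}

\end{document}
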